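# The Calabi invariants of Hamiltonian loops: every countable group occurs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Calabi invariants of the compactly supported Hamiltonian loops of an open symplectic manifold $M$ form a subgroup $\Lambda(M)\subset\mathbb R$. McDuff and Kislev showed that it can be non-zero, and Edtmair recorded as unknown whether it is always discrete. We prove that in every dimension $2n\ge4$ the groups $\Lambda(M)$ are exactly the countable subgroups of $\mathbb R$. We also give an exact formula for $\Lambda$ of any punctured closed symplectic manifold, which contains Kislev's theorem as a special case.

## 1. Introduction

An *open* manifold is connected, non-compact and without boundary. A *loop* in an open symplectic manifold $(M^{2n},\omega)$ is a Hamiltonian isotopy $f=(f_t)_{t\in[0,1]}$ with $f_0=f_1=\mathrm{id}$, generated by a compactly supported Hamiltonian $H$. Put
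$$\operatorname{Cal}(f)=\int_0^1\!\!\int_M H_t\,\omega^n\,dt,\qquad \Lambda(M)=\{\operatorname{Cal}(f): f\text{ a loop}\}.$$
This is a subgroup of $\mathbb R$. By Banyaga [B], the kernel of the induced surjection $\operatorname{Ham}_c(M)\to\mathbb R/\Lambda(M)$ is the commutator subgroup, and it is simple.

### Previous results

- If $\omega$ is exact, then $\Lambda(M)=0$. This classical fact covers all open surfaces.
- McDuff [M1] pointed out that $\Lambda(M)$ need not vanish.
- Kislev [Ki] proved the following. Let a closed manifold $X$ have a Hamiltonian circle action with moment map $F$. Let $p$ be a fixed point of Maslov index zero with $\int_XF\omega^n\ne F(p)\operatorname{Vol}(X)$, where $\operatorname{Vol}(X)=\int_X\omega^n$. Then the action is homotopic to a loop supported away from $p$ with non-zero Calabi invariant.
- Pedroza [Pe, Proposition 5.8] states non-vanishing for the one-point blow-up of $\mathbb R^4$; see Remark 6.2.

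I know of no earlier determination of a non-zero group $\Lambda(M)$. Edtmair [E, §2] notes that little is known about this group, and that it is not known whether it is always discrete. He records the same question for the flux group of an open manifold.

### New results

**Theorem A.** *Let $n\ge2$ and let $G\subset\mathbb R$ be a subgroup.*

1. *There is an open symplectic $2n$-manifold $M$ with $\Lambda(M)=G$ if and only if $G$ is countable.*
2. *There is such an $M$ diffeomorphic to the interior of a compact manifold if and only if $G$ is finitely generated.*

*For $n=2$ the manifolds can be chosen simply connected.*

Now let $X$ be a closed connected symplectic manifold and let $p\in X$. A *capped loop* $(f,w)$ consists of a Hamiltonian loop $f$ of $X$ and a disc $w:D^2\to X$ with boundary $t\mapsto f_t(p)$. Its Maslov index $\mu(f,w)\in\pi_1(\mathrm{Sp}(2n))=\mathbb Z$ is the class of $t\mapsto d_pf_t$ in a symplectic trivialization of $w^*TX$. Its action is
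$$\mathcal A(f,w)=\int_0^1H_t(f_t(p))\,dt-\int w^*\omega,$$
where $H_t$ has mean zero. These are the quantities behind the homomorphisms of Weinstein [W1] and Polterovich [P1].

**Theorem B.** *For every closed connected symplectic manifold $X$,*
$$\Lambda(X\setminus\{p\})=\operatorname{Vol}(X)\cdot\{\mathcal A(f,w):\mu(f,w)=0\}.$$
*More precisely, if $\mu(f,w)=0$, then $f$ is homotopic in $\operatorname{Ham}(X)$ to a loop $h$ in $X\setminus\{p\}$ with $\operatorname{Cal}(h)=-\operatorname{Vol}(X)\,\mathcal A(f,w)$.*

Kislev's theorem is the case in which $f$ is a circle action and $w$ is constant. The case in which $f$ is constant and $w$ is a sphere needs no symmetry, and gives
$$\Lambda(X\setminus\{p\})\supset\operatorname{Vol}(X)\cdot\{\omega(A):A\in\pi_2(X),\ c_1(A)=0\}.\tag{1}$$
For example, $\Lambda\neq0$ for every punctured Kähler K3 surface.

**Corollary C.**

1. *In each dimension $2n\ge4$, the abelianizations of the groups $\operatorname{Ham}_c(M)$, with $M$ open, are exactly the groups $\mathbb R/G$ with $G$ countable.*
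2. *Let $M$ be $S^2\times S^2$, with factors of areas $\sqrt2$ and $1$, minus a point. Then $\Lambda(M)$ is dense in $\mathbb R$, and the commutator subgroup of $\operatorname{Ham}_c(M)$ is proper and $C^\infty$-dense.*
3. *There is an open symplectic manifold whose compactly supported flux group is not discrete.*

Parts 2 and 3 answer both discreteness questions of [E] negatively.

The main difficulty in Theorem A is the upper bound $\Lambda(M)\subset G$, since a loop may mix the pieces from which $M$ is built. In dimensions at least six we control this with covering spaces (§5). In dimension four we use holomorphic curves (§6).

## 2. Deforming loops

Our sign convention is $\iota_{X_H}\omega=-dH$. A Hamiltonian is *normalized* if it has compact support (on an open manifold) or mean zero (on a closed one). We reparametrize paths to be stationary near their endpoints whenever convenient. The ball $B(a)=\{\pi|z|^2\le a\}\subset\mathbb C^n$ has $\int_{B(a)}\omega^n=a^n$.

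A *homotopy of loops* is a family $k_{s,t}$, $(s,t)\in[0,1]^2$, obtained from a loop $k_{0,\cdot}$ by flowing in $s$ along normalized Hamiltonians $P_{s,t}$. These are required to be smooth in all variables, supported in one compact set, and zero for $t=0,1$. Each $k_{s,\cdot}$ is then a loop. Its normalized Hamiltonian $H_{s,t}$ satisfies the standard identity [P2, §6.1]
$$\partial_s(H_{s,t}\circ k_{s,t})=(\partial_tP_{s,t})\circ k_{s,t}.$$
Integrating shows that $\operatorname{Cal}$ is homotopy invariant. Along $v(s,t)=k_{s,t}(x)$ the identity reads $\partial_s(H(v))=\partial_t(P(v))+\omega(\partial_sv,\partial_tv)$. Therefore
$$\int_0^1H_{1,t}(v(1,t))\,dt-\int_0^1H_{0,t}(v(0,t))\,dt=\int v^*\omega.\tag{2}$$

**Lemma 2.1.** *Let $U$ be a connected symplectic manifold with $H^1(U;\mathbb R)=0$, and let $C\subset U$ be compact. Let $e_{s,t}:U\to M$ be a smooth family of codimension-zero symplectic embeddings into an open or closed manifold, with $e_{s,0}$ and $e_{s,1}$ independent of $s$. Then there is a homotopy of loops with $k_{0,t}=\mathrm{id}$ and $k_{s,t}\circ e_{0,t}=e_{s,t}$ near $C$.*

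*Proof.* The vector field $(de_{s,t})^{-1}\partial_se_{s,t}$ on $U$ is symplectic. It has a unique Hamiltonian $h_{s,t}$ vanishing at a chosen base point, and $h_{s,0}=h_{s,1}=0$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $C$. Take $P_{s,t}=(\chi h_{s,t})\circ e_{s,t}^{-1}$, extended by zero, and subtract its mean if $M$ is closed. ∎

We also use the parametric Darboux theorem. A compact smooth family of symplectic frames is the family of derivatives at $0$ of a smooth family of symplectic embeddings of a small ball. Each embedding can be taken to depend only on its frame, by applying Moser's argument to exponential charts.

Say that $A\in\pi_2(W)$ is *swept* by a symplectic embedding $e:B(\varepsilon)\to W$ if there is a smooth family of symplectic embeddings $e_{s,t}:B(\varepsilon)\to W$, equal to $e$ on the boundary of the square, whose centres represent $A$. Moving a ball around a sphere is the construction of loops on blow-ups due to Kędra and McDuff; see [M1, §2.2] and [M2].

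**Lemma 2.2.** *Let $W$ be an open symplectic manifold and let $A\in\pi_2(W,x)$.*

1. *If $c_1(A)=0$, then $A$ is swept by a sufficiently small ball centred at $x$.*
2. *Suppose $A$ is swept by $e:B(\varepsilon)\to W$, and let $a<\varepsilon$. Then there is a loop $g$ in $W$ with $\operatorname{Cal}(g)=0$ that is the identity near $e(B(a))$. Its Hamiltonian there is a function $c(t)$ with $\int_0^1c\,dt=\omega(A)$.*

*Proof.* If $c_1(A)=0$, then $A$ lifts to the symplectic frame bundle, and the parametric Darboux theorem gives part 1. For part 2, apply Lemma 2.1 with $C=B(a)$ and put $g_t=k_{1,t}$. This loop is contractible, so $\operatorname{Cal}(g)=0$. Formula (2) at the centre of the ball gives $\int c=\omega(A)$. ∎

## 3. Punctured manifolds

**Proof of Theorem B.** The argument refines Kislev's cut-off construction. Suppose $\mu(f,w)=0$, and fix a symplectic frame $\xi$ at $p$. The loop of frames $df_t(\xi)$ then contracts over $w$. So there are frames $\xi_{s,t}$ with $\xi_{0,t}=df_t(\xi)$, equal to $\xi$ on the other three sides of the square, whose base points $v(s,t)$ satisfy $\int v^*\omega=-\int w^*\omega$.

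Let $e'_{s,t}$ be the corresponding Darboux embeddings, and let $e$ be the one corresponding to $\xi$. The germs $\psi_t=(e'_{0,t})^{-1}\circ f_t\circ e$ fix $0$, have derivative the identity there, and satisfy $\psi_0=\psi_1=\mathrm{id}$. The symplectic germs $z\mapsto r^{-1}\psi_t(rz)$ contract this loop of germs smoothly as $r$ goes from $1$ to $0$.

Prepend this contraction to the family $e'$, and shrink the ball. We obtain embeddings $e_{s,t}$ with $e_{0,t}=f_t\circ e$, equal to $e$ on the other three sides. Their centres still sweep area $-\int w^*\omega$.

Take $k_{s,t}$ from Lemma 2.1 with $C=\{0\}$. Then $h_t=k_{1,t}f_t$ is homotopic to $f$ and is the identity near $p$. Its mean-zero Hamiltonian $H'_t$ equals a constant $c(t)$ near $p$. Formula (2), applied to $k_{s,t}f_t$, gives $\int c\,dt=\mathcal A(f,w)$. The Hamiltonian $H'_t-c(t)$ has compact support in $X\setminus\{p\}$, so
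$$\operatorname{Cal}(h)=-\operatorname{Vol}(X)\int_0^1c\,dt=-\operatorname{Vol}(X)\,\mathcal A(f,w).$$

Conversely, a loop $h$ in $X\setminus\{p\}$ extends to $X$. With the constant cap it has $\mu=0$ and $\mathcal A=-\operatorname{Cal}(h)/\operatorname{Vol}(X)$. Since $\Lambda=-\Lambda$, the theorem follows. ∎

The pairs $(\mu,\mathcal A)$ form a subgroup of $\mathbb Z\times\mathbb R$, by concatenation and reversal of capped loops. This subgroup does not depend on $p$, because $\operatorname{Ham}(X)$ acts transitively.

**Example 3.1.** Let $X=S^2\times S^2$ have factors of areas $a>b$. Then
$$\Lambda(X\setminus\{p\})\supset ab(a-b)\,\mathbb Z+\tfrac13b^3\,\mathbb Z.\tag{3}$$

To see this, recall from [Ka] that $X$ has toric structures with moment polygons
$$\Delta_0=[0,a]\times[0,b],\qquad \Delta_2=\{x\ge0,\ 0\le y\le b,\ x+2y\le a+b\}.$$
In either structure, each of $x$ and $y$ generates a circle action. At the fixed point over $(0,0)$, with the constant cap, this action has $\mu=1$, and $-\operatorname{Vol}(X)\mathcal A$ is the integral of the generating function against $\omega^2$. The moment map sends $\omega^2$ to the measure $2\,dx\,dy$, and
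$$2\int_{\Delta_0}x=a^2b,\qquad 2\int_{\Delta_0}y=ab^2,\qquad 2\int_{\Delta_2}y=ab^2-\tfrac13b^3.$$
Differences of these three capped loops have $\mu=0$, so Theorem B gives (3).

**Proof of Corollary C.** Part 1 follows from Theorem A, proved below, and Banyaga's theorem.

For part 2, (3) shows that $\Lambda(M)$ contains $2-\sqrt2$ and $1/3$, so it is dense. It is countable by Proposition 4.1 below, so the commutator subgroup is proper. Let $\phi$ be generated by a Hamiltonian of total integral $c$, and choose $c_k\in\Lambda(M)$ tending to $c$. Let $\psi^t$ be the flow of a compactly supported function of integral $1$. Then $\phi\circ\psi^{c_k-c}$ lies in the commutator subgroup. It converges smoothly to $\phi$, with supports in a fixed compact set.

For part 3, let $X=(S^2)^3$ with areas $1$, $2$, $1+\sqrt2$, and let $M=X\setminus\{p,p'\}$. Integration along a path from $p$ to $p'$ identifies $H^1_c(M;\mathbb R)$ with $\mathbb R$. For a sphere $A$ with $c_1(A)=0$, apply Lemma 2.2 in $X\setminus\{p'\}$ with a ball centred at $p$. This gives a loop of compactly supported symplectomorphisms of $M$ with flux $\pm\omega(A)$. These numbers fill out the dense group $\mathbb Z+\sqrt2\,\mathbb Z$. ∎

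## 4. The Calabi invariant as a characteristic number

We use the standard description of a loop by a bundle over $S^2$; see [P2] or [MS, Chapter 8].

Cover $S^2$ by two open discs $D_\pm$ meeting in a thin annulus. Let $(r,t)$, with $t\in\mathbb R/\mathbb Z$, be polar coordinates on $D_+$. For a loop $f$ of diffeomorphisms of a manifold $Z$, let $Q(Z)\to S^2$ be obtained by gluing $D_+\times Z$ to $D_-\times Z$ via $(r,t,x)\mapsto(r,t,f_t(x))$. A subset $L\subset Z$ fixed pointwise by the loop gives a subset $S^2\times L\subset Q(Z)$. Fix a function $\rho(r)$ that vanishes near $r=0$ and equals $1$ on the annulus.

For a Hamiltonian loop in $M$, the map $F(t,x)=f_t(x)$ satisfies
$$F^*\omega=\omega+d\big((H_t\circ f_t)\,dt\big).\tag{4}$$
Hence there is a closed form $\Omega$ on $Q(M)$ equal to $\omega$ on $D_-\times M$ and to $\omega+d(\rho\,(H_t\circ f_t)\,dt)$ on $D_+\times M$. Its top power vanishes over $D_-$. Over $D_+$ it equals $(n+1)\rho'(H_t\circ f_t)\,dr\wedge dt\wedge\omega^n$. Thus
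$$\int\Omega^{n+1}=(n+1)\operatorname{Cal}(f).\tag{5}$$

To work on a closed manifold we double. Let $K\subset M$ be a compact connected codimension-zero submanifold whose interior contains the support of $H$. Let $Z=K\cup_\partial L$ be its double, where $L$ is the second copy of $K$. Choose a smooth map $q:Z\to K$ that is homotopic to the folding map and is the identity near the support. Extend $f$ by the identity and replace $\omega$ by $q^*\omega$. This gives a closed form $\Omega$ on the closed oriented manifold $Q=Q(Z)$, and (5) still holds.

An *extension* of a closed 2-form $\alpha$ on $Z$ is a closed 2-form on $Q$ equal to the pullback of $\alpha$ on both $D_-\times Z$ and $S^2\times L$. For example, $\Omega$ is an extension of $q^*\omega$.

Since $H_2(Q,Z;\mathbb Z)\cong H_0(Z;\mathbb Z)$, the group $H_2(Q;\mathbb Z)$ is generated by fibre classes and a section $s_0=S^2\times\{x\}$ with $x\in L$. Every extension vanishes on $s_0$. So **an extension has the same periods as $\alpha$, and its cohomology class depends only on $[\alpha]$, linearly.**

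**Proposition 4.1.** *The group $(n+1)\Lambda(M)$ lies in the additive group generated by products of $n+1$ elements of $\omega(H_2(M;\mathbb Z))$.*

*Proof.* The periods of $\Omega$ form a finitely generated subgroup of $\omega(H_2(M;\mathbb Z))$. Choose a $\mathbb Z$-basis $(b_l)$ of this subgroup. Then $[\Omega]=\sum b_lz_l$ with integral classes $z_l$. Now expand (5). ∎

This proves both "only if" statements in Theorem A. The group $G=0$ is realized by $\mathbb R^{2n}$. From now on, $G\ne0$ is countable and $g_1,g_2,\dots$ are positive generators of $G$. We take finitely many generators if $G$ is finitely generated.

## 5. Realization in dimensions at least six

### The construction

Let $n\ge3$ and $m=n-2$. Let $(N,\omega_N)$ be $S^2\times S^2$, with areas $2$ and $1$, minus a small open ball. By (3), if the ball is small enough, then $\operatorname{int}N$ has a loop with Calabi invariant $1/3$.

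Let $T=\mathbb R^{2m}/\mathbb Z^{2m}$ carry the standard symplectic form $\sigma$, and put
$$Y=N\times T,\qquad\omega_Y=\omega_N+\delta\sigma,\qquad\delta=\frac1{(n+1)!},\qquad\kappa=\frac{(n+1)!\,\delta^m}{6}.$$
The product of the loop in $N$ with the identity of $T$ has Calabi invariant
$$\tfrac13\tbinom n2\,m!\,\delta^m=\frac{\kappa}{n+1}.$$
Define $\lambda_i>0$ by $\lambda_i^{n+1}\kappa=(n+1)g_i$, and let $Y_i=(Y,\lambda_i\omega_Y)$. Scaling the form by $\lambda$ scales the Calabi invariant by $\lambda^{n+1}$. Hence $g_i\in\Lambda(\operatorname{int}Y_i)$.

Near a boundary point, a symplectic manifold is symplectomorphic to a neighbourhood of $0$ in the half-space $\{x_1\le0\}$, and equally in $\{x_1\ge0\}$. Use such charts to glue $Y_i$ to $Y_{i+1}$ along a small closed disc in $\{x_1=0\}$, choosing all the discs disjoint. Let $M$ be the union of the interiors of the $Y_i$ and the relative interiors of the discs.

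Then $M$ is an open symplectic manifold and $G\subset\Lambda(M)$. The part of $M$ built from the first $k$ pieces is diffeomorphic to the interior of the boundary connected sum $Y_1\natural\cdots\natural Y_k$. In particular, $M$ is the interior of a compact manifold when there are finitely many generators.

### The upper bound

Let $f$ be any loop in $M$. It is supported in the interior of a compact submanifold $K\cong Y_1\natural\cdots\natural Y_k$, obtained by slightly shrinking a finite stage. Form $Z$, $L$, $q$, $Q$ and $\Omega$ as in §4.

We have $H_1(K)=\bigoplus H_1(Y_i)$ and $H^2(K)=\bigoplus H^2(Y_i)$. In this decomposition
$$[\omega]=\sum_i\lambda_iy_i,\qquad y_i=x_i+\delta\sigma_i,$$
where $x_i$ and $\sigma_i$ are the integral classes $[\omega_N]$ and $[\sigma]$ on the $i$-th summand. We need two topological facts.

**(a)** The map $\pi_1(L)\to\pi_1(Z)$ is onto. Indeed, $N$ is simply connected and $\partial Y=S^3\times T$. So $\partial K$ is connected and $\pi_1(\partial K)\to\pi_1(K)$ is onto, and van Kampen's theorem applies.

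**(b)** The maximal abelian cover $\widetilde K$ of $K$ has no cohomology in degrees $\ge4$. Indeed, it consists of copies of $N\times\mathbb R^{2m}$ glued along discs.

Let $Z'\to Z$ be a connected cover, and let $L'$ be the preimage of $L$. By (a), $L'$ is connected and $\pi_1(L')\to\pi_1(Z')$ is onto. The isotopy $f_t$ lifts to $Z'$ and fixes $L'$. Its time-one map is a deck transformation with a fixed point, so the lift is again a loop. We obtain a covering $Q(Z')\to Q$, and extensions of forms on $Z'$ are defined as before.

**Lemma 5.1.** *Every compactly supported closed 2-form $\alpha$ on $Z'$ has a compactly supported extension to $Q(Z')$.*

*Proof.* Let $X_t$ generate the lifted loop, still denoted $f_t$, and put
$$b_t=\int_0^tf_u^*(\iota_{X_u}\alpha)\,du.$$
These 1-forms are supported in one compact set, vanish near $L'$, and satisfy $db_t=f_t^*\alpha-\alpha$. In particular $b_1$ is closed. Since $L'$ is connected and carries $\pi_1(Z')$, we can write $b_1=dh$ with $h=0$ near $L'$.

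The function $h$ has compact support. To see this, lift a Riemannian metric from $Z$, and let $D$ be the diameter of $Z$. Every point of $Z'$ is joined to $L'$ by a path of length at most $D$. Hence $h$ vanishes outside the closed $D$-neighbourhood of $\operatorname{supp}b_1$, which is compact.

Choose $\tau(t)$ equal to $0$ near $t=0$ and to $1$ near $t=1$. On $[0,1]\times Z'$ set $\eta=b_t-d(\tau(t)h)$. This form vanishes near $t=0,1$, so it is a compactly supported form on $S^1\times Z'$. It vanishes near $S^1\times L'$, and $d\eta=F^*\alpha-\alpha$. The required extension is $\alpha$ on $D_-\times Z'$ and $\alpha+d(\rho\eta)$ on $D_+\times Z'$. ∎

Taking $Z'=Z$, we see that each $y\in H^2(K;\mathbb R)$ determines a class $\hat y\in H^2(Q;\mathbb R)$, represented by an extension of a representative of $q^*y$. By §4, $\hat y$ is integral if $y$ is, and
$$[\Omega]=\sum_i\lambda_i\hat y_i.$$
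The next lemma shows that different pieces do not interact.

**Lemma 5.2.** *If $i\ne j$ and $\theta$ is a product of $n-1$ of the classes $\hat y_l$, then $\int_Q\hat y_i\,\hat y_j\,\theta=0$.*

*Proof.* For $l\in\{i,j\}$, represent $y_l$ by a closed form $\beta_l$ supported in $Y_l$, away from the gluing discs. Let $K^l\to K$ be the regular cover with deck group $H_1(K;\mathbb Z)/H_1(Y_l;\mathbb Z)$. It is trivial over $Y_l$, so we can lift $\beta_l$ to a single sheet and extend it by zero.

Let $Z^l\to Z$ be the pullback of this cover by $q$. It is connected, and the map $Z^l\to K^l$ is proper. The lifted form therefore pulls back to a compactly supported closed form $\alpha_l$ on $Z^l$, whose sum over the sheets is $q^*\beta_l$. Let $\hat\alpha_l$ be a compactly supported extension, given by Lemma 5.1. Its sum over the sheets of $Q(Z^l)\to Q$ is an extension of $q^*\beta_l$, and so represents $\hat y_l$.

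Consider the possibly disconnected cover
$$\pi:\widetilde Q=Q(Z^i)\times_QQ(Z^j)\longrightarrow Q.$$
It fibres over $S^2$ with fibre $\widetilde Z=Z^i\times_ZZ^j$. Let $\zeta$ be the wedge product of the pullbacks of $\hat\alpha_i$ and $\hat\alpha_j$ to $\widetilde Q$. This closed form has two properties.

- It has compact support, because its support is a closed subset of $\operatorname{supp}\hat\alpha_i\times\operatorname{supp}\hat\alpha_j$.
- It vanishes over $D_-$, because $\beta_i$ and $\beta_j$ have disjoint supports.

Summing over pairs of sheets gives
$$\int_Q\hat y_i\,\hat y_j\,\theta=\int_{\widetilde Q}\zeta\wedge\pi^*\theta.$$

The restriction of $\theta$ to the fibre $Z$ is pulled back from $H^{2n-2}(K)$. Since $H_1(Y_i)\cap H_1(Y_j)=0$ in $H_1(K)$, the map $\widetilde Z\to K$ lifts to $\widetilde K$ on each component. As $2n-2\ge4$, fact (b) shows that $\pi^*\theta$ is exact on $\widetilde Z$, and hence on $D_+\times\widetilde Z$.

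Subtracting the differential of a cut-off primitive, we can therefore represent $\pi^*\theta$ by a form supported over $D_-$. This does not change the integral, since $\zeta$ is closed and compactly supported. The new integrand is identically zero. ∎

**Lemma 5.3.** *For each $i$, $\int_Q\hat y_i^{\,n+1}\in\kappa\mathbb Z$.*

*Proof.* Write $\sigma_i=\sum_{l=1}^ma_lb_l$ with $a_l,b_l\in H^1(K;\mathbb Z)$. The bundle $Q\to S^2$ has a section, so $\pi_1(Z)\to\pi_1(Q)$ is an isomorphism. Thus $q^*a_l$ and $q^*b_l$ extend to classes $\hat a_l,\hat b_l\in H^1(Q;\mathbb Z)$.

The class $\sum\hat a_l\hat b_l$ restricts to $q^*\sigma_i$ on the fibre and vanishes on $s_0$, so it equals $\hat\sigma_i$. It follows that $\hat\sigma_i^j/j!$ is integral for all $j$ and vanishes for $j>m$. Therefore
$$\int_Q\hat y_i^{\,n+1}=\sum_{j=0}^m\frac{(n+1)!\,\delta^j}{(n+1-j)!}\int_Q\hat x_i^{\,n+1-j}\,\frac{\hat\sigma_i^j}{j!},$$
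and all the integrals on the right are integers. The $j$-th coefficient divided by $\kappa$ is $6\,\delta^{j-m}/(n+1-j)!$. For $j=m$ this equals $1$. For $j<m$ it is an integer, since $\delta^{-1}=(n+1)!$. ∎

By (5) and Lemmas 5.2 and 5.3,
$$(n+1)\operatorname{Cal}(f)=\sum_i\lambda_i^{n+1}\int_Q\hat y_i^{\,n+1}\in\sum_i\lambda_i^{n+1}\kappa\,\mathbb Z\subset(n+1)G.$$
So $\Lambda(M)=G$, which proves Theorem A for $n\ge3$.

## 6. Realization in dimension four

A *convex domain* is a compact connected symplectic 4-manifold with connected boundary that has a collar $\big((R_0,1]\times\partial,\ d(R\alpha)\big)$, where $\alpha$ is a contact form. The symplectic form need not be exact away from the collar.

Let $\widehat W$ be the blow-up of a symplectic 4-manifold $W$ along a ball $e(B(a))$. It contains an exceptional sphere $E$ of area $a$, and $\widehat W\setminus E$ is symplectically identified with $W\setminus e(B(a))$. The linear action of $U(2)$ near the ball induces an action near $E$.

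### The upper bound

**Proposition 6.1.** *Let $W$ be the interior of a convex domain that is homotopy equivalent to a finite wedge of 2-spheres. Assume that $c_1(W)=0$ and that $A\cdot A\le-4$ for all non-zero $A\in H_2(W;\mathbb Z)$. Then*
$$\Lambda(W)=0,\qquad\Lambda(\widehat W)\subset a^2\,\omega(H_2(W;\mathbb Z)).$$

We use the following standard results from [MS]: Gromov compactness, generic regularity of holomorphic sections, and positivity of intersections. We also use two facts specific to dimension four, from the same source.

- *Adjunction.* A simple $J$-holomorphic sphere in class $C$ satisfies $C\cdot C-c_1(C)+2\ge0$, with equality exactly when it is embedded.
- *Automatic transversality.* An embedded $J$-holomorphic sphere of self-intersection at least $-1$ is regular.

Step 1 below adapts the argument with holomorphic sections that Schwarz [S], following Seidel, used for closed aspherical manifolds. Steps 2 and 3 follow the method of Lalonde and Pinsonnault [LP].

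*Proof.* Given a loop in $W$ or $\widehat W$, shrink the collar so that its closure misses the support and the ball. Fix a compatible almost complex structure $J_0$ of contact type on the collar. Then $R$ is plurisubharmonic.

**Step 1: $\Lambda(W)=0$.** By adjunction, $W$ contains no non-constant holomorphic sphere for any compatible almost complex structure.

Let $f$ be a loop in $W$. Choose an almost complex structure on $Q(W)$ that makes the projection to $S^2$ holomorphic, is compatible with $\omega$ on the fibres, and is the product structure defined by $J_0$ on $S^2\times\text{collar}$. It is tamed by $\Omega$ plus a large multiple of the area form of the base. Let $\mathcal M$ be the space of holomorphic sections in the class of $s_0=S^2\times\{x\}$, with $x$ in the collar.

By the maximum principle, a holomorphic section meeting $S^2\times\text{collar}$ lies entirely in it. It is then constant, because $\omega$ is exact on the collar. These constant sections are regular, since their linearized operator is $\bar\partial$ on a trivial bundle. A generic choice away from the collar makes all other sections regular too. So $\mathcal M$ is an oriented manifold of dimension $4+2c_1^{\rm vert}(s_0)=4$.

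There are no spheres in the fibres, so no bubbling occurs, and the sections avoiding the collar form a compact set. Consequently the evaluation map
$$\mathrm{ev}:S^2\times\mathcal M\to Q(W)$$
is proper. It is a diffeomorphism over $S^2\times\text{collar}$, so it has degree $\pm1$.

Put $\Omega'=\Omega-d(\chi(R)R\alpha)$, where $\chi$ vanishes near the inner end of the collar and equals $1$ near the outer end. Then $\Omega'$ is compactly supported, $(\Omega')^3=\Omega^3$, and $\int_{s_0}\Omega'=0$. In the decomposition
$$H^2_c(S^2\times\mathcal M)=H^2_c(\mathcal M)\oplus\big(H^2(S^2)\otimes H^0_c(\mathcal M)\big),$$
the second component of $[\mathrm{ev}^*\Omega']$ therefore vanishes. So this class is pulled back from the 4-manifold $\mathcal M$, and its cube is zero. Formula (5) gives $\operatorname{Cal}(f)=0$.

**Step 2: the exceptional sphere.** Now let $f$ be a loop in $\widehat W$. Let $\mathcal J$ be the contractible space of compatible almost complex structures on $\widehat W$ equal to $J_0$ on the collar. For $J\in\mathcal J$, no non-constant holomorphic sphere meets the collar.

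A simple sphere in class $A+k[E]$, with $A\in H_2(W;\mathbb Z)$, satisfies
$$A\cdot A-k^2-k+2\ge0.$$
Since $k^2+k\ge0$, this forces $A=0$. Positivity of area then forces $k=1$.

Thus every simple sphere is in class $[E]$, and is embedded and regular. There is at most one, by positivity of intersections. Spheres in this class cannot bubble, since every non-constant sphere has area at least $a$. The set of $J$ admitting such a sphere is therefore open, closed and non-empty. So every $J\in\mathcal J$ has a unique such sphere $E_J$, and it varies smoothly in smooth families.

Choose $J$ with $E_J=E$, and contract the loop $(f_t)_*J$ in $\mathcal J$. This gives a smooth family of embedded symplectic spheres $E_{s,t}$ with $E_{0,t}=f_t(E)$ and with $E_{s,t}=E$ on the other three sides of the square.

**Step 3: making the loop linear near $E$.** A *framed parametrization* of a symplectic sphere $E'$ is a symplectic bundle isomorphism $T\widehat W|_E\to T\widehat W|_{E'}$ extending the derivative of a symplectomorphism $E\to E'$. Apply Moser's argument and parallel transport of the normal bundles in the $s$-direction. This gives framed parametrizations $j_{s,t}$ of $E_{s,t}$ with $j_{0,t}=df_t$ and $j_{s,0}=j_{s,1}=\mathrm{id}$.

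Then $j_{1,\cdot}$ is a loop in the group $\mathcal G$ of framed parametrizations of $E$. The inclusion $U(2)\to\mathcal G$ is a weak homotopy equivalence. Indeed, $\mathcal G$ fibres over $\operatorname{Symp}(S^2)$, which retracts to $SO(3)$ by the theorems of Smale and Moser. The fibre is the symplectic gauge group of the normal bundle, which retracts to $\operatorname{Map}(S^2,S^1)\simeq S^1$. Now compare with the fibration $S^1\to U(2)\to SO(3)$. After prolonging the homotopy, we may thus assume that $j_{1,t}=du_t$ for a based loop $u_t$ in $U(2)$.

There is a family of symplectic embeddings $e_{s,t}$ of a small tubular neighbourhood of $E$ with
$$e_{0,t}=f_t,\qquad e_{1,t}=u_t,\qquad e_{s,0}=e_{s,1}=\text{inclusion}.$$
To construct it, first use exponential maps to get smooth embeddings with derivative $j_{s,t}$ along $E$. Arrange the boundary values by geodesic interpolation, which preserves this derivative. Then apply Moser's argument with the radial primitive; it does not change the embeddings that are already symplectic.

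By Lemma 2.1, we may replace $f$ by a homotopic loop that equals $u_t$ near $E$.

**Step 4: making the loop trivial near $E$.** Regard $f_t$ as acting on $W\setminus e(B(a))$, and extend it over the ball by $u_t$. This gives a compactly supported loop $g_t$ of symplectomorphisms of $W$.

Since $c_1(W)=0$, we can trivialize the determinant line of $TW$. The Maslov index of $t\mapsto d_xg_t$ is then defined for every $x$ and is locally constant in $x$. It is zero near infinity, and at the centre of the ball it is the degree of $\det u_t$. Hence $u$ is contractible in $U(2)$. Applying Lemma 2.1 to a contraction, we may assume that $f_t$ is the identity near $E$.

**Step 5: conclusion.** The Hamiltonian of $f$ now equals a function $c(t)$ near $E$. Extend it by $c(t)$ over the ball, to obtain a Hamiltonian loop $g$ in $W$. By Step 1,
$$0=\operatorname{Cal}(g)=\operatorname{Cal}(f)+a^2\int_0^1c\,dt.$$
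Let $\gamma$ be a path from the centre of the ball to a point outside the support. By (4), the sphere $(s,t)\mapsto g_t(\gamma(s))$ has area $\pm\int c\,dt$. Thus $\operatorname{Cal}(f)\in a^2\omega(H_2(W;\mathbb Z))$. ∎

**Remark 6.2.** Taking $W$ to be an arbitrarily large ball shows that $\Lambda$ vanishes for the one-point blow-up of $\mathbb R^4$. This conflicts with Proposition 5.8 in the arXiv version of [Pe]. No result of that paper is used here.

### The construction

Attach a Weinstein 2-handle [W2] to $B^4$ along a Legendrian unknot with Thurston–Bennequin number $-3$ and rotation number $0$. The resulting domain $C$ is homotopy equivalent to $S^2$. Its generating class $A$ satisfies $A\cdot A=\mathrm{tb}-1=-4$ and $c_1(A)=\mathrm{rot}=0$; see [G].

Add to the symplectic form a small multiple of a closed form Poincaré dual to $A$ and supported away from a collar. Choose the sign so that $A$ has positive area, and rescale so that this area is $1$. We obtain a convex domain $(C,\omega_C)$ with $c_1=0$.

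By Lemma 2.2, $A$ is swept in $\operatorname{int}C$ by a ball $B(\varepsilon)$ lying in the collar. Fix $0<a<\varepsilon$. We may assume that all generators satisfy $g_i\ge a^2$, by replacing each one with two large consecutive multiples of it. Put
$$\lambda_i=g_i/a^2\ge1,\qquad C_i=(C,\lambda_i\omega_C).$$
The generating class $A_i$ of $C_i$ has area $\lambda_i$. Since $\lambda_i\ge1$, it is swept by an embedding $e_i$ of $B(\varepsilon)$ into the collar of $C_i$.

Set $V_1=C_1$. Form $V_{k+1}$ by joining $V_k$ to $C_{k+1}$ with a Weinstein 1-handle and then attaching a piece of symplectization of length one. Let $W=\bigcup_kV_k$. If there are finitely many generators, continue after the last one by attaching only pieces of symplectization.

Each $\operatorname{int}V_k$ satisfies the hypotheses of Proposition 6.1, because the classes $A_i$ it contains form an orthogonal basis of its second homology. Let $M$ be the blow-up of $W$ along $e_1(B(a))$. It is simply connected, and it is the interior of a compact manifold if there are finitely many generators.

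Every loop in $M$ is supported in the blow-up of some $\operatorname{int}V_k$. Proposition 6.1 therefore gives
$$\Lambda(M)\subset a^2\sum_i\lambda_i\mathbb Z=G.$$

For the reverse inclusion, let $U\subset W$ be the union of the collars of the $C_i$ and everything attached to them. This is a connected open set. It carries a Liouville vector field whose flow $\Phi^\tau$ exists and preserves $U$ for all $\tau\ge0$.

Any two symplectic embeddings $B(\varepsilon)\to U$ are isotopic through such embeddings. Indeed, each embedding $e$ is isotopic to
$$e^{(\tau)}(z)=\Phi^\tau\big(e(\exp(-\tau/2)\,z)\big),$$
which depends only on the restriction of $e$ to $B(\varepsilon\exp(-\tau))$. For large $\tau$, the restrictions of two given embeddings to this small ball are symplectically isotopic in the connected manifold $U$. Applying the same formula to that isotopy proves the claim.

In particular, $e_1$ is isotopic to each $e_i$. Transporting the base point of the sweeping family along this isotopy shows that every $A_i$ is swept by $e_1$. Lemma 2.2 now gives a loop in $W$ with Calabi invariant zero that is the identity near $e_1(B(a))$, with $\int c\,dt=\lambda_i$. It induces a loop in $M$. Removing the ball, which has volume $a^2$, changes the Calabi invariant to $-a^2\lambda_i=-g_i$.

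Hence $\Lambda(M)=G$. This completes the proof of Theorem A. ∎
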